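# Friction Law of Asperities with Extremal Dynamics: From Sliding to Creep

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the velocity dependence of friction in Slanina's extremal dynamics model of asperities, for which the law $F\sim1-\exp(-1/v)$ was inferred from simulations. In the limit of weak conversion of elastic into kinetic energy, we prove one explicit formula that covers sliding, creep and the crossover between them. The geometry of the contact enters through only two constants. The sliding branch differs from the exponential law, and in a finite system the force continues to grow below the velocity at which it reaches the apparent static friction. For a gradual return of energy to the asperities, we determine exactly when the exponential law holds. We also obtain bounds that are uniform in the number of asperities.

PACS number(s): 46.55.+d; 05.65.+b

## I. Introduction

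Two solids pressed together touch at a large number of small contacts, the asperities. A theory of dry friction has to explain how their breaking and renewal produce a macroscopic force, and how this force varies with velocity [1].

Analytical results are available mainly when the contacts are independent or interact through a mean field. Examples are the master equation approach [2], ensembles of viscoelastic asperities [3], and the recent study of fully connected depinning with stress overshoots [4]. Extremal dynamics, in which only the most loaded site evolves, retains the correlations between contacts. The price is that results are usually numerical or rest on scaling assumptions. This is the case for Zaitsev's model [5] and its application to the statistics of force jumps [6].

Slanina [7] introduced an extremal model with a finite sliding velocity. A fraction $\delta$ of the released elastic energy becomes kinetic, and the slider slips when the kinetic energy reaches a threshold. His simulations with $N$ asperities were fitted by
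$$F=F_0\left[1-\exp\left(-\frac{A\delta}{Nv}\right)\right],\qquad A=3.6\pm0.3. \tag{1}$$
Deviations at the smallest velocities were attributed to fluctuations. We know of no derivation of (1), or of any other friction law for this model.

Here we derive the law for small $\delta$ without a mean-field approximation. For the rules stated in [7], the sliding branch is
$$\frac FN=m_0-\sqrt{\mu^2+(m_0^2-\mu^2)\exp\left(-\frac{2a\delta}{Nv}\right)}, \tag{2}$$
where $m_0$ is the mean stress after a slip, and $a$ and $\mu$ are defined in Eqs. (4) and (6). Equation (2) is one limit of a formula that remains valid down to exponentially small velocities.

Several of our tools are standard. They are the averaging of fast variables by test functions [8], the WKB form of first-passage times [9], and the passage time of the Ornstein–Uhlenbeck process [10]. Ergodicity of the related Zhang sandpile was proved by coupling in [11]. The main new ingredients are a mixing proof for the rewiring ring and an energy balance in which the stresses of the neighbors cancel.

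Section II defines the model. Section III treats the dynamics without kinetic effects, and Sec. IV derives the friction law. Section V concerns large systems, and Sec. VI contains the conclusions.

## II. The model

A ring consists of $N\ge3$ sites, each with a stress $b_l\ge0$ and a slot $d_l\in(0,1)$. The slider has kinetic energy $E$. One step consists of the following operations.

(i) Let $i$ be the site with the largest stress $B$, and $j$ its right neighbor. Ties are broken by site number.

(ii) Move $i$ to the position just after the site $i_{\min}$ with the smallest slot, and call its new right neighbor $k$. If $i_{\min}$ is $i$ or the left neighbor of $i$, nothing moves and $k=j$.

(iii) Put $E'=E+\delta B$. Each distinct recipient $l\in\{j,k\}$ requests the energy $\Delta(b_l)$. Let $D$ be the total request. If $E'>D$, the requests are paid and $E=E'-D$; we call the step *funded*. Otherwise $E'$ is shared equally among the recipients and $E=0$.

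(iv) Draw $(u_0,u_1,u_2)$ uniformly from the triangle $u_0+u_1+u_2=1$, $u_n\ge0$. Set $b_i=u_0(1-\delta)B$, and add $u_1(1-\delta)B$ to $b_j$ and $u_2(1-\delta)B$ to $b_k$. Each $u_n$ has density $2(1-u)$.

(v) Give $i,j,k$ new independent uniform slots.

We treat two other geometries at the same time. In *random insertion*, also considered in [7], $i_{\min}$ is a uniformly random site. In the *lattice* version the sites form a fixed periodic hypercubic lattice of any dimension and side at least 3, and $j,k$ are independent random nearest neighbors of $i$.

Let $m=N^{-1}\sum_l b_l$. A cycle starts with $E=0$ and $m=m_0$, and conservation of energy gives
$$E=N(m_0-m). \tag{3}$$
The cycle ends with a slip at the first time $T$ at which $E\ge F$, that is,
$$m\le x\equiv m_0-F/N .$$
As in [7], the threshold $F$ is identified with the friction force and $v=1/\mathbb ET$ with the velocity.

In [7] the initial stresses are independent and uniform on $(0,1)$. Their sum is then smaller than $F$ with positive probability, which makes $\mathbb ET$ infinite. We therefore fix $m_0$, whose typical value is $1/2$. Our results hold for every initial configuration in $[0,1]^N$ with this mean.

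It remains to specify $\Delta$. Writing $w$ for the parameter $b_{\rm M}$ of [7], the rule stated there is
$$\Delta(b)=(w-b)_+\qquad\text{(full return)}.$$
This cannot be quite the rule that was simulated. While $E>2w$, every step leaves $b_j\ge w$, so $B$ cannot fall below $w$. Yet for $w=0.9$, Ref. [7] reports $E/N=0.155$ together with an avalanche threshold of $0.519$. For this reason we also treat the class
$$\Delta(b)=\delta\,g(b)\qquad\text{(gradual return)},$$
where $g$ is Lipschitz and non-increasing, with $g(0)>0$.

Below, $\mathbb E_t$ is the expectation given the history before step $t$. In Secs. III and IV, the positive constants $c,C$ may depend on $N$ but not on $\delta$.

## III. Regime without kinetic effects

For $\delta=0$ and $E=0$ the dynamics conserves $m$ and commutes with a rescaling of all stresses. We call it the conservative chain. The choice of the extremal site is discontinuous in the stresses, so we first show that near ties are rare.

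**Lemma 1.** *In the conservative chain, the following holds with probability at least $1-Cnr$: up to time $n$, every stress that has been updated differs from every other stress by more than $rm$.*

*Proof.* The difference of two stresses changes only when one of them is updated. It then equals a previously determined number plus $B$ times one of finitely many non-constant linear forms in $(u_0,u_1,u_2)$. These forms have bounded densities, and $B\ge m$. We sum over $n$ steps and at most $3N$ pairs per step. ∎

**Lemma 2.** *For each $m>0$ the conservative chain has a unique stationary state, up to relabeling of the sites (translation, on the lattice). It is approached exponentially fast in total variation, uniformly in the initial state.*

*Proof.* We use Doeblin's theorem [12]. If the law after $n_0$ steps dominates $p$ times a fixed probability measure for every initial state, then the stationary law is unique and its distance from the law at time $t$ is at most $(1-p)^{\lfloor t/n_0\rfloor}$. We normalize $\sum b_l=1$ and verify the hypothesis in three stages.

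*A leading site.* Two of the extremal sites at times $0,\dots,N$ coincide, so one of these maxima is an updated stress. By Lemma 1, with probability at least $1/2$ there is a time not exceeding $N$ at which one stress exceeds all others by a fixed $r_0>0$. We call its site the carrier.

*Collection of the stress.* From the first such time until time $N^2+2N$, require in each step that $u_1\ge1-\gamma$, that the new slot of $j$ is below $1/2$, and that the other new slots are above $1/2$. This has probability bounded below. The role of carrier passes to $j$, and its lead shrinks by at most $2\gamma$ per step. For small $\gamma$ the carrier therefore stays extremal.

Among the sites whose slots have been renewed in this stage, the carrier has the smallest slot. Hence a released site either stays in place or is inserted just after an unrenewed site. Each step thus either renews a further site or shortens by one the distance from the carrier to the first unrenewed site on its right.

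After at most $N^2$ steps all slots are renewed. From then on $i_{\min}=i$ and the ring is frozen. After $N$ more steps every site except the carrier holds at most $\gamma$.

*Deposition.* Keep the conditions on the slots for $N-1$ more steps. Require the stresses $c_1,\dots,c_{N-1}$ left on the released sites to satisfy $\sum c_n<1/2-N\gamma$. The carrier always holds $B>1/2$, so each $c_n$ has conditional density $2(1-c_n/B)/B\ge4N\gamma$. The final stresses and slots therefore have a joint density bounded below on a fixed open set, as required. Ties have probability zero from then on, so the labels play no further role.

For random insertion, require $i_{\min}=i$ throughout the last two stages. On the lattice, require $j=k$ to follow a closed tour that visits every site once. ∎

Since $\gamma$ can be arbitrarily small, the last stage also shows that the stationary law of $b_j/m$ gives positive weight to every subinterval of $(0,N/2)$.

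We denote stationary averages by $\langle\cdot\rangle_m$. By scale invariance,
$$\langle B\rangle_m=a\,m,\qquad \langle 1/B\rangle_m=a'/m, \tag{4}$$
where $a$ and $a'$ depend only on $N$ and the geometry. From $B\ge m$ and Jensen's inequality, $1/a\le a'\le1$.

**Lemma 3.** *Let $\delta>0$, and suppose that the energy exchanged with the slider, counting both directions, is at most $h$ per step. Let $f_t$ be a sum of Lipschitz functions of $B$ and of the recipients' stresses in step $t$. For $m_t$ in a compact subset of $(0,\infty)$,*
$$\left|\mathbb E_tf_{t+L}-\langle f\rangle_{m_t}\right|\le C\left(e^{-cL}+L^2h\right). \tag{5}$$

*Proof.* Run the conservative chain from the state at time $t$ with the same random numbers. While both chains choose the same extremal sites, their geometries agree. Their stresses are then multiplied by the same stochastic matrix, apart from a perturbation of $\ell^1$ norm at most $h$ per step. So the stresses differ by at most $Lh$ in $\ell^1$, and those not yet updated are equal.

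Different extremal sites can thus be chosen only at a near tie of size $Lh$ that involves an updated site. By Lemma 1 this has probability at most $CL^2h$. Lemma 2 completes the proof. ∎

## IV. Friction at finite velocity

### A. The law for full return

We will see that gain and loss of kinetic energy balance when $w$ is of order $\sqrt\delta$. We therefore put
$$w=\beta\sqrt\delta,\qquad \mu=\beta\sqrt{a'/a},\qquad \omega=w/N, \tag{6}$$
and let $\delta\to0$ at fixed $N$ and $\beta>0$.

Let $R$ have density $2(1-r)$ on $(0,1)$. For a parameter $\nu>0$, define $\theta(z)$ and $S(z)$ by
$$\mathbb Ee^{-\theta R}=\frac{2(\theta-1+e^{-\theta})}{\theta^2}=\frac{z^2}{\nu^2},\qquad S(z)=\int_z^\nu\theta(y)\,dy. \tag{7}$$
The function $\theta$ is smooth and decreasing, with $\theta(\nu)=0$ and $\theta'(\nu)=-6/\nu$. For large $z$ we have $\theta\sim-2\ln z$ and $\theta'=O(1/z)$. Thus $S$ is convex, and $S\simeq3(z-\nu)^2/\nu$ near its minimum. Finally, set
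$$\rho(y)=\frac{N\,y\,\theta(y)}{a\delta\,(\nu^2-y^2)},\qquad
\tau(z)=\frac1\omega\int_z^\infty\rho(y)\,e^{[S(z)-S(y)]/\omega}dy,\qquad
\mathcal T_\nu(x)=\int_x^{m_0}\tau(z)\,dz. \tag{8}$$
Here $\rho$ is smooth and positive, with $\rho(\nu)=3N/(a\delta\nu)$.

Our main result is that $1/v=\mathcal T_\mu(m_0-F/N)$, up to a factor tending to one and vanishing shifts of the arguments.

**Theorem 1.** *Consider full return in any of the three geometries, with $\mu<m_0$, and put $\eta=w\ln^2(1/w)$. For small $\delta$, uniformly for $x$ in a compact subset of $(0,m_0)$,*
$$(1-C\sqrt\eta)\,\mathcal T_{\mu-C_1\eta}(x+w)\le\frac1v\le(1+C\sqrt\eta)\,\mathcal T_{\mu+C_1\eta}(x), \tag{9}$$
*with constants $C,C_1$ independent of $\delta$.*

### B. Proof of Theorem 1

*Energy balance.* The idea is to count a deficit $w-b_l$ when it is created rather than when it is paid. Define
$$z=\frac1N\sum_l\max(b_l,w),\qquad m\le z\le m+w .$$
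In a funded step, $\max(b_l,w)$ at a recipient grows by exactly its share from (iv). Since $B>w$, we get
$$N(z_{t+1}-z_t)=\xi_t+e_t,\qquad \xi_t=-\delta B_t+J_t,\qquad J_t=\big(w-u_0(1-\delta)B_t\big)_+, \tag{10}$$
with $e_t=0$ in funded steps. The stresses of the neighbors have dropped out.

An unfunded step requires $E'\le D\le2w$, and hence $m\ge m_0-2w/N$. In such a step $E'-D\le e_t\le E'$. If both shares exceed $w$, which has probability $1-O(w)$, then $e_t=E'-D\le0$. Moreover, the total energy paid out never exceeds $\delta\sum B_t$. For $T'=\min(T,n)$ it follows that
$$\mathbb E\sum_{t<T'}(e_t)_+\le Cw\delta\;\mathbb E\sum_{t<T'}B_t, \tag{11}$$
with $C$ independent of $N$.

*Properties of $\tau$.* All estimates below are uniform for $\nu$ near $\mu$ and $z$ in a compact subset of $(0,\infty)$. From (8),
$$\omega\tau'=-\theta\tau-\rho. \tag{12}$$
Restricting the integral in (8) to $y\le z+\omega$ gives $\tau\ge c/\delta$. Then (12) gives $|\tau'|\le C\tau/w$.

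For $z\ge(2\mu+m_0)/3$ we have the stronger bounds
$$\tau\le C/\delta,\qquad|\tau'|\le C\tau. \tag{13}$$
To see this, substitute $y=z+\omega s$. The exponent in (8) is at most $-cs$, its derivative in $z$ is $O(s)$, and $\delta\rho$ and $\delta\rho'$ are bounded.

Integrating (12) over a distance $\omega r$, with $0\le r\le1$, gives
$$\tau(z+\omega r)=e^{-\theta r}\tau(z)-\rho\,\frac{1-e^{-\theta r}}{\theta}+O(w\tau).$$
Put $\bar\tau(z)=\mathbb E\,\tau(z+\omega R)$, which is comparable to $\tau(z)$. Averaging over $r$ and using (7) and (8), we find
$$\frac{a\delta z}{N}\left[\tau-\frac{\nu^2}{z^2}\bar\tau\right]=1+O(w\delta\tau). \tag{14}$$

*Averaging.* Let $U$ be a primitive of $\tau$. The jump $J_t$ exceeds $wr$ with probability $2w(1-r)/B_t+O(w^2)$. The shift by $\delta B_t/N$ changes $\tau$ by a relative amount $O(w)$. Therefore
$$\mathbb E_t\left[U(z_t)-U(z_t+\xi_t/N)\right]=\Gamma_t+O(w\delta\tau(z_t)),\qquad
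\Gamma_t=\frac\delta N\left[B_t\tau(z_t)-\frac{\beta^2}{B_t}\bar\tau(z_t)\right]. \tag{15}$$

Choose a lag $L$ of order $\ln(1/w)$ with $e^{-cL}\le w$, and continue the dynamics past $T$ without a slip. For $\phi=\tau$ or $\bar\tau$, $t\le T$ and $s\le L$, we claim
$$\mathbb E_t\left|\phi(z_{t+s})/\phi(z_t)-1\right|\le CLw. \tag{16}$$
If $z_t\ge(\mu+m_0)/2$, this follows from (13), because $z$ moves by $O(w)$ per step. Otherwise the next $L$ steps are funded. Each then changes $\ln\phi$ by $O(w)$ if $J=0$, and by $O(1)$ if $J>0$, which has conditional probability $O(w)$. So each step has conditional mean $\mathbb E\,e^{|\Delta\ln\phi|}\le1+Cw$, and (16) follows by iteration.

Apply Lemma 3 to $B$ and $1/B$ with $h=Cw$. Together with (4), (14) and (16), it gives at $z=z_t$
$$\mathbb E_t\Gamma_{t+L}=\frac{a\delta z}N\left[\tau-\frac{\mu^2}{z^2}\bar\tau\right]+O(\eta\delta\tau)
=1+\frac{a\delta(\nu^2-\mu^2)}{Nz}\bar\tau+O(\eta\delta\tau). \tag{17}$$
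Take $\nu=\mu\pm C_1\eta$ with $C_1$ large. The middle term on the right then dominates the errors in both (15) and (17), and it has the chosen sign.

The sums $\sum_{t<T'}\Gamma_t$ and $\sum_{t<T'}\Gamma_{t+L}$ differ by $L$ terms at each end. By (16), their expectations differ by at most $CL\delta\max\tau$, with the maximum taken over $[(1-\delta)x,m_0+w]$. Since $\tau$ varies by a bounded factor over a distance $O(w)$,
$$\max\tau\le C\,\mathcal T_\nu(x+w)/w .$$
The difference is therefore $O(Lw)\,\mathcal T_\nu(x+w)$.

*Upper bound.* Take $\nu=\mu+C_1\eta$ and sum (15) over $t<T'$. By (11) and (13), the terms $e_t$ raise $U$ by at most $Cw\,\mathbb ET'$ in expectation. Hence
$$(1-Cw)\,\mathbb ET'\le U(m_0+w)-U((1-\delta)x)+CLw\,\mathcal T_\nu(x)\le(1+CLw)\,\mathcal T_\nu(x).$$
In the last step we used (13), $\mathcal T_\nu\ge c/\delta$ and the bound on $\max\tau$. Letting $n\to\infty$ proves the upper bound and shows that $\mathbb ET$ is finite.

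*Lower bound.* Take $\nu=\mu-C_1\eta$ and replace $U'$ by $\chi\tau$. The cutoff $\chi$ equals 1 below $m_0-2\sqrt w$, vanishes above $m_0-\sqrt w$, and is linear in between. Unfunded steps now leave $U$ unchanged.

During $L$ steps, $\chi$ changes by $O(L\sqrt w)$, and only where $\delta\tau=O(1)$. Thus the right side of (17) is multiplied by $\chi(z_t)$, with an additional error $O(L\sqrt w)$. Summing as before gives
$$\mathbb E[U(z_0)-U(z_T)]\le(1+CL\sqrt w)\,\mathbb ET+CLw\,\mathcal T_\nu(x+w).$$
Since $z_0\ge m_0$ and $z_T\le x+w$, the left side is at least
$$\mathcal T_\nu(x+w)-C\sqrt w/\delta\ge(1-C\sqrt w)\,\mathcal T_\nu(x+w).$$
As $L\sqrt w=O(\sqrt\eta)$, this proves (9). ∎

### C. Sliding, crossover and creep

Put $F_0=N(m_0-\mu)$. We now evaluate (8) in three ranges of the force, with $\nu=\mu$.

*Sliding, $F<F_0$.* For $z>\mu$ we have $\rho/S'=Nz/[a\delta(z^2-\mu^2)]$. By convexity, the integral of the exponential in (8) is at most $\omega/S'(z)$. One integration by parts therefore yields
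$$\tau(z)=\frac{Nz}{a\delta(z^2-\mu^2)}+O\!\left(\frac{w}{\delta(z-\mu)^3}\right). \tag{18}$$
For fixed $x>\mu$, Theorem 1 gives
$$\frac{\delta}{Nv}\to s(x;a,\mu)\equiv\frac1{2a}\ln\frac{m_0^2-\mu^2}{x^2-\mu^2}, \tag{19}$$
which is Eq. (2).

This law is not of the form (1). The local rate $-d\ln(1-F/F_0)/ds$, which (1) assumes constant, equals $a(1+\mu/x)$. It grows from $a(1+\mu/m_0)$ at high velocity to $2a$ at low velocity.

*Crossover, $F\simeq F_0$.* Let $\sigma=\sqrt{w\mu/(3N)}$ and keep $q=(F_0-F)/(N\sigma)$ fixed. The quadratic expansion of $S$ gives, uniformly for bounded $y$,
$$\frac{2a\delta\sigma}{N}\,\tau(\mu+\sigma y)\to\sqrt\pi\,e^{y^2}\,{\rm erfc}\,y .$$
We use this for $y\le Q$ and (18) for $y>Q$, where the integrated error is $O(Q^{-2})$. The result is
$$\frac{2a\delta}{Nv}=\ln\frac{m_0^2-\mu^2}{2\mu\sigma}+\lim_{Q\to\infty}\left[\sqrt\pi\int_q^Qe^{y^2}{\rm erfc}\,y\;dy-\ln Q\right]+o(1). \tag{20}$$
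The corrections in (9) do not contribute, because $\eta=o(\sigma)$ and $\sqrt\eta\,\ln\sigma\to0$. The integral is the familiar Ornstein–Uhlenbeck passage time [10].

In particular, the force reaches $F_0$ at the non-zero velocity
$$v\simeq\frac{8a\delta}{N\ln(1/\delta)} .$$

*Creep, $F_0<F<Nm_0$.* The maximum of $S(z)-S(y)$ over $x\le z\le y$ is $S(x)$. So $\mathcal T_\mu(x)$ equals $e^{S(x)/\omega}$ up to powers of $w$, and (9) gives
$$\ln\frac1v=\frac Nw\,S\!\left(m_0-\frac FN\right)+O(\ln^2\delta). \tag{21}$$
The barrier $S$ is given explicitly by (7) and depends on the geometry only through $\mu$. For small $(F-F_0)/N$, Eq. (21) becomes
$$F\simeq F_0+\sqrt{\tfrac13Nw\mu\,\ln(1/v)}. \tag{22}$$
Thus $F_0$ marks the onset of creep. In a finite system it is not the limit of the force at zero velocity.

### D. The law for gradual return

Let $y_l=b_l/m$ be the normalized stresses in the conservative stationary state, and define
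$$\Phi(m)=am-\Big\langle\sum_{l\in\{j,k\}}g(my_l)\Big\rangle .$$
This function is Lipschitz, negative at zero, and increases with slope at least $a$. In this subsection $\mu$ denotes its unique zero, and again $F_0=N(m_0-\mu)$.

**Theorem 2.** *For gradual return and $\mu<x<m_0$,*
$$\lim_{\delta\to0}\frac{\delta}{Nv}=\int_x^{m_0}\frac{dm}{\Phi(m)}. \tag{23}$$
*The limiting law has the form (1) if and only if $\Phi$ is affine on $[\mu,m_0]$.*

*Proof.* Put $f_t=B_t-\sum_{l\in\{j,k\}}g(b_l)$. Then $N(m_{t+1}-m_t)\le-\delta f_t$, with equality in funded steps. Unfunded steps occur only within $O(\delta)$ of $m_0$.

Let $U'=N\chi/(\delta\Phi)$, with $\chi$ a fixed Lipschitz function taking values in $[0,1]$. A funded step lowers $U(m)$ by $\chi f_t/\Phi+O(\delta)$. By Lemma 3 with $h=C\delta$ and $L$ of order $\ln(1/\delta)$, this quantity, evaluated $L$ steps later, has conditional mean $\chi(m_t)+O(L^2\delta)$. Shifting the sum by $L$ steps costs $O(L)$.

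The choice $\chi=1$ gives the upper bound on $\mathbb ET$, since unfunded steps only lower $U$ further. A cutoff vanishing near $m_0$ gives the lower bound, after which we let it increase to 1. This proves (23).

Along the curve (23), with $s=\delta/(Nv)$, the local rate is
$$A(x)=-\frac{d}{ds}\ln\left(1-\frac F{F_0}\right)=\frac{\Phi(x)}{x-\mu}.$$
It is constant exactly when $\Phi$ is affine. ∎

For linear return, $g(b)=\alpha(w-b)$ with $\alpha>0$, Slanina's law is therefore exact in this limit, with
$$A=a+\alpha\Big\langle\sum_{l\in\{j,k\}}y_l\Big\rangle .$$

For $g(b)=\alpha(w-b)_+$ the function $\Phi$ is concave. Its second derivative has weight near every $m>2w/N$, by the remark after Lemma 2. Hence (1) is not exact when $m_0>2w/N$. The rate $A$ increases as the velocity decreases, and it stays between $a$ and $a(1+2\alpha)$, because $y_l\le B/m$.

In both cases $\mu$ is proportional to $w$. So $F_0/N$ depends on $w$ but not on $\delta$, as observed in [7].

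The published data allow a check that does not involve $g$. By Lemma 3, the stresses at mean stress $\mu$ should be those of the conservative chain multiplied by $\mu/m_0=1-2F_0/N$. The values $F_0/N=0.155$ and $\lambda_c=0.7475$ at $\delta=0$ then predict an avalanche threshold of $0.516$ at small $\delta$. The measured value is $0.519$ [7]. This is only a consistency check, since our error bounds are not quantitative at the simulated sizes.

## V. Large number of asperities

So far $N$ was fixed. We now return to full return with $w=\beta\sqrt\delta$ and give bounds that also allow $N\to\infty$ to be taken first. All constants in this section are independent of $N$. We extend (19) by setting $s(x;a,\mu)=\infty$ for $x\le\mu$.

**Theorem 3.** *Fix $\beta>0$ and $0<x<m_0$. In all three geometries,*
$$\limsup_{\delta\to0}\;\sup_N\frac{\delta}{Nv}\le s(x;1,\beta). \tag{24}$$
*For random insertion there is an absolute constant $K$ such that*
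$$\liminf_{\delta\to0}\;\inf_N\frac{\delta}{Nv}\ge s(x;K,\beta/K). \tag{25}$$

For random insertion, the friction curve thus lies between two curves of the form (2), whatever the order of limits. Sliding with $v$ of order $\delta/N$ and an extensive force exists for $w/\sqrt\delta<m_0$, and is absent for $w/\sqrt\delta\ge Km_0$.

*Proof of (24).* We may assume $x>\beta$. The function $U$ with $U'(z)=N/[\delta(z-\beta^2/z)]$ is concave, so its increment is at most $U'(z_t)(\xi_t+e_t)/N$. From (10),
$$\mathbb E_t\xi_t\le-\delta\left[B_t-\frac{\beta^2}{(1-\delta)B_t}\right].$$
The factor $\delta U'/N$ lies between two positive constants. By (11), the terms $e_t$ can therefore be absorbed by replacing the first $B_t$ in the bracket by $(1-Cw)B_t$. The bracket increases with $B_t$, and $B_t\ge z_t$. Summation gives
$$(1-Cw)\,\mathbb ET'\le U(m_0+w)-U((1-\delta)x),$$
which implies (24).

*Proof of (25).* We must exclude a concentration of the stress on a few sites. Let $M=\sum_lb_l^p$ with $p=5/4$, and first consider a conservative step with $k\ne j$. Convexity and $b_j\le B$ give
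$$(b_j+u_1B)^p-b_j^p\le B^p[(1+u_1)^p-1].$$
Subadditivity of the power $1/4$ gives
$$(b_k+u_2B)^p-b_k^p\le(u_2B)^p+p\,b_kB^{1/4}.$$
The mean coefficient of $B^p$ in the resulting bound on the increment of $M$ is
$$2\,\mathbb Eu_0^p+\mathbb E(1+u_1)^p-2=\frac{2^{p+3}-2p-2}{(p+1)(p+2)}-2<-0.013 .$$

All remaining contributions are at most $CmB^{1/4}$:

- Each site other than $i,j$ equals $k$ with probability $1/N$, so $b_k$ contributes at most $m$ on average.
- The case $k=j$ has probability $2/N$ and costs at most $CB^p\le CNmB^{1/4}$.
- The returned energy is at most $2w\le2m$, and no stress exceeds $4B$ after the step. The factor $1-\delta$ only lowers $M$.

Since $m\le z$, there is an absolute $K\ge1$ such that, with $c_0=0.01$ and $B_*=Kz_t$,
$$\mathbb E_t(M_{t+1}-M_t)\le-c_0B^{1/4}(B-B_*)\le-c_0B_*^{1/4}(B-B_*). \tag{26}$$
We may assume $\mathbb ET<\infty$. The first inequality and $M_0\le N$ then imply
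$$\mathbb E\sum_{t<T}B_t^{5/4}\le C(N+\mathbb ET). \tag{27}$$

Fix a smooth function $\psi\ge0$ that vanishes near and above $m_0$ and satisfies $\psi(z)[Kz-\beta^2/(Kz)]\le1$. Define
$$V=U(z)-\varphi(z)M,\qquad U'=\frac N\delta\psi,\qquad\varphi(z)=\psi(z)\,\frac{1+\beta^2/(Kz)^2}{c_0(Kz)^{1/4}}.$$
For small $\delta$, unfunded steps do not change $V$. From (10), Taylor's formula and $B\le Nm_0$, the mean increment of $U$ is at least
$$\psi\left(-B+\frac{\beta^2}B\right)-CwB\;\ge\;-1-\psi\left(1+\frac{\beta^2}{B_*^2}\right)(B-B_*)-CwB,$$
where we used the convexity of $1/B$. By (26), the mean of $-\varphi(z_t)(M_{t+1}-M_t)$ compensates the term proportional to $B-B_*$.

The remaining part of the increment of $V$ is $-M_{t+1}[\varphi(z_{t+1})-\varphi(z_t)]$. Its mean is $O(\delta B^{5/4})$, because $M_{t+1}\le Nm_0(4B)^{1/4}$ and $\mathbb E_t|\xi_t|\le C\delta B$. Altogether,
$$\mathbb E_t(V_{t+1}-V_t)\ge-1-CwB^{5/4}.$$
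We sum up to $T$ and use (27), $\varphi(z_0)=0$ and $\varphi\ge0$. This yields
$$\frac N\delta\int_{x+w}^{m_0}\psi\,dz\le\mathbb ET+Cw(N+\mathbb ET).$$
Let $\delta\to0$, and then take the supremum over $\psi$, which is $s(x;K,\beta/K)$. ∎

The constants in Theorem 1 can also be bounded independently of $N$. For random insertion, the stationary average of (26) at $\delta=w=0$ gives $a\le K$.

On the lattice there is an exact sum rule. We obtain it from a Green function energy, a device used for toppling problems in, for example, [13]. Let $W$ be the transition matrix of the simple random walk and $G$ the pseudoinverse of $1-W$. A conservative step adds $B\zeta$ to the vector $b$, where
$$\zeta=u_1({\bf e}_j-{\bf e}_i)+u_2({\bf e}_k-{\bf e}_i),\qquad\mathbb E\zeta=-\tfrac23(1-W){\bf e}_i ,$$
and ${\bf e}_l$ are the unit vectors. The term linear in $\zeta$ in the increment of $b\cdot Gb$ has mean $-\frac43B(B-m)$. Using $\mathbb Eu_1^2=1/6$ and $\mathbb Eu_1u_2=1/12$, we also find
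$$\mathbb E\,\zeta\cdot G\zeta=\tfrac23\left(1-\tfrac1N\right)+\tfrac16 .$$
The mean increment vanishes in the stationary state, so
$$\langle B^2\rangle=\frac{8N}{3N+4}\,m\,\langle B\rangle \tag{28}$$
in every dimension. Consequently $1\le a<8/3$ and $3\beta/8<\mu\le\beta$. For $\beta<m_0$, the force $F_0$ therefore lies between $N(m_0-\beta)$ and $N(m_0-3\beta/8)$. With $N$ as the measure of the load, this is the Amontons–Coulomb law in the form of two-sided bounds.

## VI. Conclusions

We obtained the friction law of the extremal asperity model in the limit of small $\delta$, for the original ring with slots, for random insertion, and for lattices of any dimension. With full return of energy, formula (8) describes the sliding branch (2), the crossover (20) and the creep branch (21). With gradual return, the exponential law (1) holds exactly when the mean energy transfer is affine in the mean stress.

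In this limit the asperities follow the stationary state of the conservative dynamics throughout almost the whole cycle. Their correlations determine the constants $a$ and $a'$, while the velocity dependence comes from the slow depletion of the elastic energy. A gradual growth of correlations is therefore not needed for velocity weakening, although it may contribute when $N$ is very large at fixed $\delta$.

Some questions remain open. When $N\to\infty$ is taken first we have bounds rather than an exact law, and they are two-sided only for random insertion. For the ring with slots we have not proved that $a$ stays bounded as $N$ grows. We have not computed the fitted value $A=3.6$, which depends on the return rule actually simulated, or the avalanche exponents.
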